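\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\adeg}{adeg}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Pretty clean monomial ideals and polarization: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Soleyman Jahan's theorem
that pretty cleanness of a monomial ideal $I$ is equivalent to
cleanness of its polarization $I^p$. One implication takes the image
of a filtration under the map $u\mapsto u^p$ on monomials. The other
sorts a filtration by height and takes its preimage. No
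multicomplexes, shellings, regular sequences or Hilbert series are
needed.
\end{abstract}
\maketitle

\section*{Introduction}

Over a Noetherian ring $R$, every finitely generated module $M$ has a
\emph{prime filtration}, that is, a chain of submodules
\[
0=M_0\subset M_1\subset\cdots\subset M_r=M
\]
with $M_k/M_{k-1}\cong R/P_k$ for prime ideals $P_k$. Following Dress
\cite{D}, the filtration is \emph{clean} when $\{P_1,\ldots,P_r\}$ is
the set of minimal primes of $M$. Following Herzog and Popescu
\cite{HP}, it is \emph{pretty clean} when $P_k\subsetneq P_l$ never
happens for $k<l$. For monomial ideals these two notions correspond
to shellability of simplicial complexes \cite{D} and of
multicomplexes \cite[Theorem 10.5]{HP}, respectively.

Soleyman Jahan \cite[Theorem 3.10]{SJ} proved that polarization
connects them: $I^p$ is clean exactly when the monomial ideal $I$ is
pretty clean. To go from $I$ to $I^p$, he polarizes a filtration and
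shows by counting that the result is clean. The count uses the theory
of multicomplexes from \cite{HP} and a bijection between facets,
constructed from irreducible decompositions. To go back, he
specializes along the regular sequence of the forms $x_{i1}-x_{ij}$,
identifies the factors by Hilbert series, and appeals to a
rearrangement result for shellings. Rahmati-Asghar \cite{R} later
refined the theorem to pretty $k$-clean ideals, again by way of
multicomplexes. Yanagawa \cite[Section 4]{Y}, working with Borel
fixed ideals, specializes a filtration without Hilbert series, using
the exactness of reduction modulo a regular sequence.

The proof given here starts from the definitions and works with
divisibility of monomials. The count is replaced by the observation
that the primes of the polarized filtration are pairwise
incomparable. Specialization is replaced by taking preimages under
$u\mapsto u^p$: the preimage of a step of a clean filtration is a box
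of exponent vectors, and a box has an evident prime filtration.

In Section 1 we show how to interchange two adjacent steps of a prime
filtration, and use this to sort clean filtrations by height. The
conclusion is an algebraic form of the rearrangement lemma of
Bj\"orner and Wachs \cite[Lemma 2.6]{BW}; see also
\cite[Corollary 10.7]{HP}. Adjacent interchanges serve the same
purpose for strong shellings in \cite[Section 2]{GSW}.

Section 2 contains the proof of the theorem (Theorem \ref{main}). The
polarized filtration used there is that of
\cite[Proposition 3.4]{SJ}, and the shape of the minimal primes of
$I^p$, which we rederive, is \cite[Corollary 3.6]{SJ}. The idea of
taking preimages of intervals under a monotone map comes from the
work of Ichim, Katth\"an and Moyano-Fern\'andez
\cite[Sections 3 and 4]{IKM} on Stanley depth under polarization. Our
way of cutting up a box is that of Herzog, Vladoiu and Zheng
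\cite[Section 2]{HVZ}.

Section 3 is not needed for the theorem. It shows that the
characterization of pretty clean ideals by the arithmetic degree,
which \cite{SJ} deduces by polarization, already follows from the
interchange lemma. We end with an example showing that the sorting
cannot be left out.

\section{Interchanging steps in a prime filtration}

Let $K$ be a field and $I$ a monomial ideal of
$S=K[x_1,\ldots,x_n]$. As in \cite{SJ}, all filtrations consist of
monomial ideals. A prime filtration of $I$ is thus a chain
\[
\mathcal F:\ I=I_0\subset I_1\subset\cdots\subset I_r=S,
\qquad I_k=(I_{k-1},u_k),\qquad I_{k-1}:u_k=P_k,
\]
where each $u_k$ is a monomial and each $P_k$ is generated by
variables. The number of these variables is $\height P_k$. We call
the pairs $(u_k,P_k)$ the \emph{steps} of $\mathcal F$. The ideal $I$
is (pretty) clean if some such chain induces a (pretty) clean
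filtration of $S/I$.

\begin{Lemma}\label{swap}
Interchanging the steps $(u_k,P_k)$ and $(u_{k+1},P_{k+1})$ gives
another prime filtration of $I$ in each of the following cases:
\begin{enumerate}
\item[(a)] $xu_{k+1}\in I_{k-1}$ for some variable $x\notin P_k$;
\item[(b)] $\height P_k<\height P_{k+1}$ and
$P_k\not\subseteq P_{k+1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $U$ and $V$ be the submodules of $S/I_{k-1}$ generated by
$u_k$ and $u_{k+1}$, respectively. The variable $x$ kills $V$ and is
a nonzerodivisor on $U\cong S/P_k$, so $U\cap V=0$. Hence
$V\cong (U+V)/U\cong S/P_{k+1}$ and $(U+V)/V\cong S/P_k$.

(b) At least two variables $x\neq y$ lie in $P_{k+1}$ and not in
$P_k$. The monomials $xu_{k+1}$ and $yu_{k+1}$ belong to
$I_k=(I_{k-1},u_k)$. They are not both divisible by $u_k$, because
their greatest common divisor $u_{k+1}$ is not in $I_k$. So one of
them lies in $I_{k-1}$, and (a) applies.
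\end{proof}

In a clean filtration no prime properly contains another. By (b) we
may therefore interchange adjacent steps whenever the height goes up,
and the filtration stays clean. Finitely many interchanges give

\begin{Corollary}\label{sort}
A clean monomial ideal has a clean filtration with
$\height P_1\geq\cdots\geq\height P_r$.
\end{Corollary}

\section{Images and preimages of filtrations under polarization}

Choose $d\in\mathbb N^n$ such that all minimal monomial generators of
$I$ divide $x^d$, and put
$T=K[x_{ij}:1\leq i\leq n,\ 1\leq j\leq d_i]$. For any monomial
$u\in S$, let $u^p$ be the product of those variables $x_{ij}$ of $T$
for which $x_i^j$ divides $u$. For divisors of $x^d$ this is the
usual polarization. The \emph{polarization} $I^p\subseteq T$ is
generated by the $g^p$, where $g$ runs through the minimal generators
of $I$. Clearly $v\mid u$ implies $v^p\mid u^p$, and the converse
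holds if $v\mid x^d$. Hence, for every monomial $u$,
\begin{equation}\label{member}
u\in I\quad\Longleftrightarrow\quad u^p\in I^p.
\end{equation}

We begin with images.

\begin{Proposition}\label{up}
If $I$ is pretty clean, then $I^p$ is clean.
\end{Proposition}

\begin{proof}
Let $\mathcal F$ be a pretty clean filtration of $I$ with steps
$(u_k,P_k)$. We may enlarge $T$ so that every $d_i$ exceeds all
exponents of the $u_k$. Indeed, the new variables lie in no minimal
prime of $I^p$, so setting them equal to $1$ turns a clean filtration
over the larger ring into one over $T$.

Fix $k$, write $u_k=x^a$, and set $Q_k=(x_{i,a_i+1}:x_i\in P_k)$.
Then
\begin{equation}\label{sandwich}
u_k^pQ_k\subseteq I_{k-1}^p\subseteq Q_k
\qquad\text{and}\qquad u_k^p\notin Q_k.
\end{equation}
The first inclusion holds because $x_{i,a_i+1}u_k^p=(x_iu_k)^p$. For
the second, a monomial $v\in I_{k-1}$ satisfies
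$v/\gcd(v,u_k)\in P_k$, so $x_i^{a_i+1}\mid v$ for some $x_i\in P_k$.
The last assertion is clear.

By \eqref{sandwich} we have $I_{k-1}^p:u_k^p=Q_k$, so the ideals
$I_k^p=(I_{k-1}^p,u_k^p)$ form a prime filtration of $I^p$. Since
$Q_1\cdots Q_r\subseteq I^p\subseteq Q_1\cap\cdots\cap Q_r$, the
minimal primes of $I^p$ are the minimal members of
$\{Q_1,\ldots,Q_r\}$. It remains to rule out proper inclusions. Let
$k<l$. Then $u_k^p$ lies in $I_{l-1}^p\subseteq Q_l$ but not in
$Q_k$, so $Q_l\not\subseteq Q_k$. And $Q_k\subsetneq Q_l$ would give
$P_k\subsetneq P_l$, which is impossible as $\mathcal F$ is pretty
clean.
\end{proof}

For the other direction we take preimages.

\begin{Proposition}\label{down}
If $I^p$ is clean, then $I$ is pretty clean.
\end{Proposition}

\begin{proof}
By Corollary \ref{sort} there is a clean filtration
$I^p=J_0\subset\cdots\subset J_r=T$ with steps $(w_k,Q_k)$ such that
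$\height Q_1\geq\cdots\geq\height Q_r$. The monomials $u\in S$ with
$u^p\in J_k$ span an ideal $I_k$, and by \eqref{member}
\[
I=I_0\subseteq I_1\subseteq\cdots\subseteq I_r=S.
\]
We refine each proper inclusion $I_{k-1}\subsetneq I_k$ into steps
whose primes have the same height as $Q_k$. Heights then never go up
along the resulting prime filtration of $I$, so it is pretty clean.

Fix such a $k$ and write $(w,Q)=(w_k,Q_k)$. As $Q$ is minimal over
$I^p$, every variable of $Q$ divides some generator $g^p$ that is
divisible by no other variable of $Q$. This has two consequences.
\begin{enumerate}
\item[(i)] $Q=(x_{i,b_i}:i\in A)$ for some
$A\subseteq\{1,\ldots,n\}$ and integers $b_i$. Indeed, if $x_{ij}$
divides $g^p$, then so does every $x_{ij'}$ with $j'<j$.
\item[(ii)] $w\notin Q$. Indeed, let $z$ be the product of the
variables outside $Q$. Since the $g^p$ are squarefree,
$zQ\subseteq I^p\subseteq J_{k-1}$. But $zw\notin J_{k-1}$, because
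$z\notin Q$.
\end{enumerate}

The monomials of $J_k\setminus J_{k-1}$ are the $wm$ with
$m\notin Q$. By (ii), these are the multiples of $w$ outside $Q$. One
of them has the form $u^p$, so $w$ is squarefree. Let $c_i$ be the
largest $j$ with $x_{ij}\mid w$, or $0$ if there is none. Then
$x^a\in I_k\setminus I_{k-1}$ if and only if $a$ lies in the box
\begin{equation}\label{box}
c_i\leq a_i<b_i\quad(i\in A),\qquad\qquad
c_i\leq a_i\quad(i\notin A).
\end{equation}

Finitely many of these monomials have $a_i=c_i$ for all $i\notin A$.
List them as $v_1,\ldots,v_s$ by weakly decreasing degree. Then
$v_s=x^c$, so $I_k=(I_{k-1},v_1,\ldots,v_s)$. Put $P=(x_i:i\in A)$,
which has the same height as $Q$. We finish by checking that
\[
(I_{k-1},v_1,\ldots,v_{t-1}):v_t=P\qquad\text{for }t=1,\ldots,s.
\]
If $i\in A$, then $x_iv_t\in I_k$ either violates \eqref{box}, and so
lies in $I_{k-1}$, or occurs earlier in the list. If $m\notin P$ is a
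monomial, then $mv_t$ satisfies \eqref{box}, so it is not in
$I_{k-1}$. Moreover, any $v_{t'}$ dividing $mv_t$ divides $v_t$, and
hence has $t'\geq t$.
\end{proof}

Together the two propositions prove

\begin{Theorem}[Soleyman Jahan]\label{main}
For every monomial ideal $I$ of $K[x_1,\ldots,x_n]$, these conditions
are equivalent:
\begin{enumerate}
\item[(a)] $I$ is pretty clean;
\item[(b)] the polarization $I^p$ is clean.
\end{enumerate}
\end{Theorem}

\section{Prime filtrations and the arithmetic degree}

For a finitely generated $\mathbb Z^n$-graded $S$-module $M$ and a
prime $P$, let $\mult_M(P)$ be the length of $H^0_P(M_P)$. It is
positive exactly when $P$ is associated to $M$. Such primes are
generated by variables, so the \emph{arithmetic degree} of $M$ is
$\adeg M=\sum_P\mult_M(P)$. By left exactness, $\mult_M(P)$ is
subadditive in short exact sequences. Also $\mult_{S/Q}(P)$ is $1$
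for $Q=P$ and $0$ for any other prime $Q$.

The following is a version of \cite[Theorem 4.2]{SJ}. The inequality
is proved as there, and the ``if'' part as in \cite[Section 3]{HP}.

\begin{Theorem}\label{adeg}
A prime filtration of $I$ with $r$ steps satisfies
$r\geq\adeg(S/I)$. Equality holds if and only if its steps can be
reordered to form a pretty clean filtration. In particular, $I$ is
pretty clean if and only if it has a prime filtration of length
$\adeg(S/I)$.
\end{Theorem}

\begin{proof}
By subadditivity, each prime $P$ occurs at least $\mult_{S/I}(P)$
times among the $P_k$. This gives the inequality. If the filtration
is pretty clean and $P_k$ is the last occurrence of $P$, then
$(I_k/I)_P$ has finite length, equal to the number of occurrences of
$P$. So equality holds in that case.

Conversely, let $r=\adeg(S/I)$. It suffices to show that steps $k$
and $k+1$ can be interchanged whenever
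$\height P_k<\height P_{k+1}$. By Lemma \ref{swap}(b) we may assume
$P_k\subsetneq P_{k+1}$. Subadditivity forces
$\adeg(I_{k+1}/I_{k-1})=2$, so $P_{k+1}$ is associated to this
module. Thus $P_{k+1}=I_{k-1}:v$ for a monomial $v\in I_{k+1}$.
Nonzero elements of $I_k/I_{k-1}$ have annihilator $P_k$, so
$v\notin I_k$. Hence $v=mu_{k+1}$ with $m\notin P_{k+1}$. Take a
variable $x\in P_{k+1}\setminus P_k$. The class of $xu_{k+1}$ in
$I_k/I_{k-1}\cong S/P_k$ is killed by $m\notin P_k$, so it is zero.
Now Lemma \ref{swap}(a) applies.
\end{proof}

Reordering is needed both here and in the proof of Proposition
\ref{down}.

\begin{Example}
Let $I=(x^2,xy,xz,yz)\subset K[x,y,z]$. Adjoining $z,x,1$ in this
order gives a prime filtration $\mathcal F$ with primes
\[
(x,y),\qquad (x,y,z),\qquad (x,z).
\]
It is not pretty clean, but becomes so when the first two steps are
interchanged. Its length is therefore $\adeg(S/I)$. Adjoining
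$z_1,x_1,1$ to $I^p=(x_1x_2,x_1y_1,x_1z_1,y_1z_1)$ gives a clean
filtration with primes
\[
(x_1,y_1),\qquad (x_2,y_1,z_1),\qquad (x_1,z_1).
\]
Both its preimage and its specialization equal $\mathcal F$. So
Proposition 3.9 and Theorem 4.2(2) in the arXiv version of \cite{SJ},
which speak of a given filtration, should be read up to a reordering
of the steps.
\end{Example}

\end{document}
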